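\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,framed}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\maxdet}{maxdet}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\dis}{d}
\newcommand{\mat}[1]{\mathbf{#1}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\prb}[1]{\textup{\textsc{#1}}}

\title{A Short Proof of the Exponential Inapproximability of\\ MAP Inference on Determinantal Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the hardness of unconstrained \emph{maximum a posteriori (MAP) inference} on determinantal point processes (DPPs), the problem of finding the largest principal minor of an $n\times n$ positive semi-definite matrix.
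Ohsaka (2022) proved that it is \NP-hard to approximate within $2^{\beta n}$ for $\beta=10^{-10^{13}}$, by way of bounded-occurrence satisfiability, projection games, and parallel repetition.
We give a one-page proof that needs none of these intermediate steps and yields $\beta=10^{-5}$.
It reduces directly from \prb{Max-3SAT}, with one vector per occurrence of a literal, and its analysis only asks when deleting a vector cannot decrease the determinant.
The same argument strengthens the known hardness results for log-determinant maximization and exponentiated DPPs.
\end{abstract}

\section{Introduction}

A positive semi-definite matrix $\mat{A}$ of order $n$ defines a \emph{determinantal point process (DPP)}, which gives each set $S\subseteq[n]$ a probability proportional to the principal minor $\det(\mat{A}_S)$.
This minor is the squared volume spanned by the feature vectors of the items in $S$, so DPPs favor dissimilar items and are a standard model of diversity \citep{kulesza2012}.

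\paragraph{Unconstrained MAP Inference.}
A most probable set is one that maximizes $\det(\mat{A}_S)$.
The maximum can be approximated within $\mathrm{e}^n$ \citep{nikolov2015}, and the main theorem of \citet{ohsaka2022} shows that an exponential factor is unavoidable.
Its proof starts from the gap theorem of \citet{hastad2001} for \prb{Max-3SAT}.
It bounds the number of occurrences of each variable in two stages, passes to a regular projection game, repeats the game $2\cdot10^{12}$ times in parallel, encodes labels as vectors, and estimates the volume of every large set of these vectors.
The resulting factor is $2^{\beta n}$ with $\beta=10^{-10^{13}}$.
This leads to our question:

\begin{framed}
\noindent\textbf{Q.} \emph{Can exponential inapproximability be obtained from \prb{Max-3SAT} in a single elementary step?}
\end{framed}

\subsection{Our Contributions}

We show that it can. Table~\ref{tab:results} compares the resulting bounds with the earlier ones.

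\paragraph{(Section~\ref{sec:map}) A Short Proof for Unconstrained MAP Inference.}
Our main contribution is a direct proof of the following.

\begin{framed}
\noindent\textbf{Theorem~\ref{thm:main}} (informal)\textbf{.}
\emph{The largest principal minor of an $n\times n$ positive semi-definite matrix is \NP-hard to approximate within $2^{\beta n}$, where $\beta=10^{-5}$.}
\end{framed}

Apart from basic linear algebra, the proof uses only H{\aa}stad's theorem, which is the first link of the chain above.
We represent the positive occurrences of a variable in the standard basis and its negative occurrences in a Hadamard basis.
Occurrences of the same sign then do not interact, whereas a negative occurrence has a large projection onto any constant fraction of the standard basis, however many occurrences the variable has.
After a slight scaling, a vector with a large projection onto the other chosen vectors is not worth keeping.
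An optimal set is therefore close to a consistent truth assignment.

\paragraph{(Sections~\ref{sec:log} and~\ref{sec:edpp}) Log-Determinants and Exponentiated DPPs.}
A few more lines give stronger forms of the other hardness results of \citet{ohsaka2022}.
Section~\ref{sec:map} does not depend on these sections.

\begin{table}[t]
\centering
\caption{Factors within which approximation is \NP-hard.}
\label{tab:results}
\small
\begin{tabular}{l|c|c}
\toprule
\textbf{problem} & \textbf{\citet{ohsaka2022}} & \textbf{this paper}\\
\midrule
unconstrained MAP inference & $2^{\beta n}$, $\beta=10^{-10^{13}}$ & $2^{\beta n}$, $\beta=10^{-5}$\\
log-determinant, unconstrained & $5/4$ & $n^{1-\epsilon}$\\
log-determinant, size-constrained and monotone & $1+10^{-10^{13}}$ & $1+10^{-5}$\\
normalizing constant with exponent $p$ & $2^{\beta pn}$, $p\ge10^{10^{13}}$ & $2^{\beta pn}$, $p\ge10^{5}$\\
\bottomrule
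\end{tabular}
\end{table}

\subsection{Related Work}

\paragraph{MAP Inference on DPPs.}
\citet{ko1995} prove \NP-hardness of exact maximization.
\citet{kulesza2012} adapt a reduction of \citet{civril2009} from \prb{Exact 3-Cover} to rule out a factor of $\frac98-\epsilon$.
They scale unit vectors so slightly that a non-orthogonal vector brings no gain.
We borrow this idea, and \citet{ohsaka2022} also uses a slight scaling.

Under the size constraint $|S|=k$, factors exponential in $k$ are ruled out by \citet{koutis2006} from set packing, by \citet{civril2013} from projection games, and by \citet{disumma2015} from independent sets in cubic graphs via odd cycle packing.
The instances of \citet{disumma2015} have rank $k$ and $n=O(k)$, so multiplying them by a large scalar also gives an exponential factor without the constraint.
All three reductions start from problems of bounded degree, whose hardness requires a degree reduction such as the expander construction of \citet{papadimitriou1991}.
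Our proof omits that step.
Remark~\ref{rem:cubic} records what one gets by assuming it instead.

\paragraph{Origins of the Tools.}
Using literal occurrences as items goes back to the reduction of \citet{karp1972} from satisfiability to \prb{Clique}.
Lemma~\ref{lem:delete} combines the scaling above with the distance estimate behind the Union Lemma of \citet{civril2013}.
Those authors also use Hadamard matrices, for a constant-size gadget that encodes labels.
The standard and Hadamard bases are a classical pair of mutually unbiased bases, and such pairs underlie discrete uncertainty principles \citep{donoho1989}.
To our knowledge, what is new here is their use as a variable gadget that makes degree reduction unnecessary.

\subsection{Notations and Definitions}

We write $[n]\triangleq\{1,\dots,n\}$ and $\mat{A}_S$ for the submatrix of $\mat{A}$ with rows and columns in $S$, with $\det(\mat{A}_\emptyset)\triangleq1$.
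Let $\vec{v}_1,\dots,\vec{v}_n$ be unit vectors, let $\gamma>0$, and let $A_{i,j}=\gamma\langle\vec{v}_i,\vec{v}_j\rangle$.
Write $\dis(\vec{v},T)$ for the distance from $\vec{v}$ to the span of $\{\vec{v}_j\}_{j\in T}$.
The base-times-height formula for Gram determinants reads
\begin{align}\label{eq:height}
\det(\mat{A}_S)=\gamma\cdot\dis(\vec{v}_i,S\setminus\{i\})^2\cdot\det(\mat{A}_{S\setminus\{i\}})\qquad\text{for } i\in S.
\end{align}
Since each such distance is at most $1$, induction gives \emph{Hadamard's inequality} $\det(\mat{A}_S)\le\gamma^{|S|}$.

\section{Exponential Inapproximability of Unconstrained MAP Inference}\label{sec:map}

\begin{definition}
In \prb{DetMax}, the input is a positive semi-definite $\mat{A}\in\mathbb{Q}^{n\times n}$, and the goal is a set attaining $\maxdet(\mat{A})\triangleq\max_{S\subseteq[n]}\det(\mat{A}_S)$.
A \emph{$\rho$-approximation} is a set whose value is at least $1/\rho$ times the optimum.
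The promise problem $[s(n),c(n)]$-\prb{Gap-DetMax} is to distinguish $\maxdet(\mat{A})\ge c(n)$ from $\maxdet(\mat{A})<s(n)$.
\end{definition}

The next statement is the main theorem of \citet{ohsaka2022} with a larger constant.

\begin{theorem}\label{thm:main}
Let $\beta\triangleq10^{-5}$.
For some absolute constants $\lambda_c,\lambda_s$ with $\lambda_c-\lambda_s>2\beta$, the problem $[2^{\lambda_sn},2^{\lambda_cn}]$-\prb{Gap-DetMax} is \NP-hard.
Hence so is approximating \prb{DetMax} within $2^{\beta n}$.
\end{theorem}

\paragraph{Outline of the Section.}
Section~\ref{subsec:sat} states the one result we import.
Section~\ref{subsec:main} derives the theorem from Main Lemma, which Section~\ref{subsec:proof} proves.

\subsection{Indistinguishability of 3-CNF Formulas}\label{subsec:sat}

In an \emph{E3-CNF formula}, every clause has exactly three literals and does not contain both a variable and its negation.\footnote{A clause containing both is always true. Deleting such clauses preserves both cases of Theorem~\ref{thm:hastad}.}
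Let $\opt(\phi)$ be the largest number of clauses of $\phi$ that one assignment satisfies.

\begin{theorem}[{\citealp[Theorem~6.5]{hastad2001}}]\label{thm:hastad}
For every $\epsilon>0$, given an E3-CNF formula $\phi$ with $m$ clauses, it is \NP-hard to distinguish $\opt(\phi)=m$ from $\opt(\phi)\le(\frac78+\epsilon)m$.
\end{theorem}

\subsection{Main Lemma and Proof of Theorem~\ref{thm:main}}\label{subsec:main}

\begin{lemma}[Main Lemma]\label{lem:main}
Fix a rational $\delta\in(0,\frac14]$ and let $\gamma\triangleq\frac{1}{1-\delta}$.
An E3-CNF formula $\phi$ with $m\ge1$ clauses can be mapped in polynomial time to a rational positive semi-definite matrix $\mat{A}$ of order $n=3m$ with these properties:
\begin{itemize}
\item (Completeness) If $\opt(\phi)=m$, then $\maxdet(\mat{A})\ge\gamma^m$.
\item (Soundness) In all cases, $\maxdet(\mat{A})<\gamma^{\opt(\phi)+48\delta m}$.
\end{itemize}
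\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\epsilon=\frac1{40}$ in Theorem~\ref{thm:hastad} and $\delta=\frac1{1000}$ in Main Lemma.
Since $0.9+0.048<0.95$, it is \NP-hard to distinguish $\maxdet(\mat{A})\ge\gamma^{m}$ from $\maxdet(\mat{A})<\gamma^{0.95m}$.
As $n=3m$, these thresholds are $2^{\lambda_cn}$ and $2^{\lambda_sn}$ for $\lambda_c\triangleq\frac13\log_2\gamma$ and $\lambda_s\triangleq0.95\lambda_c$.
From $\ln\gamma>\delta$ we get
\[
\lambda_c-\lambda_s=\frac{\log_2\gamma}{60}>\frac{1}{60{,}000\ln2}>2\beta.
\]
A $2^{\beta n}$-approximation $S$ satisfies $\det(\mat{A}_S)\ge\gamma^{0.95m}$ in the first case and not in the second, so it distinguishes them.
\end{proof}

\begin{remark}
H{\aa}stad's optimal gap serves only to make $\beta$ explicit.
The basic PCP theorem gives a gap of $m$ versus $(1-\eta)m$ for some $\eta\in(0,1)$, and a rational $\delta\le\eta/96$ then gives the theorem for some $\beta>0$.
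\end{remark}

\subsection{Proof of Main Lemma}\label{subsec:proof}

We need one fact about determinants.

\begin{lemma}[Deletion Lemma]\label{lem:delete}
Let $\vec{v}_1,\dots,\vec{v}_n$ be unit vectors, $\delta\in(0,1)$, and $A_{i,j}=\frac{1}{1-\delta}\langle\vec{v}_i,\vec{v}_j\rangle$.
Let $i\in S\subseteq[n]$, and let $T\subseteq S\setminus\{i\}$ index pairwise orthogonal vectors.
If $\sum_{j\in T}\langle\vec{v}_i,\vec{v}_j\rangle^2\ge\delta$, then $\det(\mat{A}_{S\setminus\{i\}})\ge\det(\mat{A}_S)$.
\end{lemma}

\begin{proof}
We have $\dis(\vec{v}_i,S\setminus\{i\})^2\le\dis(\vec{v}_i,T)^2=1-\sum_{j\in T}\langle\vec{v}_i,\vec{v}_j\rangle^2\le1-\delta$.
Now apply Eq.~\eqref{eq:height}.
\end{proof}

\paragraph{Our Reduction.}
Number the occurrences of literals in $\phi$ from $1$ to $n=3m$, and let $C(i)\in[m]$ be the clause of occurrence $i$.
For a variable $x$ that occurs $n_x\ge1$ times, let $D_x$ be the power of $4$ with $n_x\le D_x<4n_x$.
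Then $\sum_xD_x<12m$.

We work in the orthogonal sum $\mathbb{R}^m\oplus\bigoplus_x\mathbb{R}^{D_x}$.
The block $\mathbb{R}^{D_x}$ has two orthonormal bases: the standard one, and the rows of $\mat{H}_{D_x}/\sqrt{D_x}$.
Here $\mat{H}_D$ is Sylvester's Hadamard matrix, the $\pm1$ matrix given by $\mat{H}_1=(1)$ and
$\mat{H}_{2D}=\left(\begin{smallmatrix}\mat{H}_D&\mat{H}_D\\ \mat{H}_D&-\mat{H}_D\end{smallmatrix}\right)$.
Give the positive occurrences of $x$ distinct vectors of the first basis, and its negative occurrences distinct vectors of the second.
Let $\vec{u}_i$ be the vector given to occurrence $i$, let $\vec{e}_1,\dots,\vec{e}_m$ be the standard basis of $\mathbb{R}^m$, and define
\[
\vec{v}_i\triangleq\frac{\vec{e}_{C(i)}+\vec{u}_i}{\sqrt2},\qquad A_{i,j}\triangleq\gamma\langle\vec{v}_i,\vec{v}_j\rangle.
\]
Each $\vec{v}_i$ is a unit vector, and for $i\ne j$,
\begin{align}\label{eq:inner}
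\langle\vec{v}_i,\vec{v}_j\rangle=
\begin{cases}
\frac12&\text{if $i$ and $j$ lie in the same clause},\\[2pt]
\pm\frac{1}{2\sqrt{D_x}}&\text{if $i$ and $j$ are opposite literals of a variable $x$},\\[2pt]
0&\text{otherwise}.
\end{cases}
\end{align}
The matrix $\mat{A}$ is positive semi-definite and computable in polynomial time.
It is rational because each $\sqrt{D_x}$ is an integer.

\paragraph{Completeness.}
Fix a satisfying assignment, and let $S$ consist of one true occurrence from each clause.
No two members of $S$ share a clause or are opposite.
By Eq.~\eqref{eq:inner}, $\mat{A}_S=\gamma\mat{I}$, so $\det(\mat{A}_S)=\gamma^m$.

\paragraph{Soundness.}
Let $S$ be a smallest set attaining $\maxdet(\mat{A})$.
By Deletion Lemma,
\begin{align}\label{eq:small}
\sum_{j\in T}\langle\vec{v}_i,\vec{v}_j\rangle^2<\delta
\end{align}
whenever $i\in S$ and $T\subseteq S\setminus\{i\}$ indexes pairwise orthogonal vectors.
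Taking $T$ to be a singleton shows that $S$ has at most one occurrence from each clause, because $(\frac12)^2\ge\delta$.

Set a variable to false if $S$ contains a negative occurrence of it, and to true otherwise.
We count the members of $S$ according to their truth value.
\begin{itemize}
\item The true members lie in distinct satisfied clauses, so there are at most $\opt(\phi)$ of them.
\item Every false member is a positive occurrence of a variable $x$ that also has a negative occurrence $i\in S$.
For such an $x$, let $T_x$ be the set of its positive occurrences in $S$.
They lie in distinct clauses, so their vectors are pairwise orthogonal.
Eqs.~\eqref{eq:inner} and~\eqref{eq:small} give $\frac{|T_x|}{4D_x}<\delta$.
Hence the number of false members is at most $4\delta\sum_xD_x<48\delta m$.
\end{itemize}
Thus $|S|<\opt(\phi)+48\delta m$, and $\maxdet(\mat{A})\le\gamma^{|S|}$ by Hadamard's inequality.
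This proves Main Lemma.\qed

\section{Inapproximability for Log-Determinant Maximization}\label{sec:log}

\prb{LogDetMax} is the problem of maximizing $\log\det(\mat{A}_S)$ over all $S\subseteq[n]$ for a rational positive semi-definite $\mat{A}$.
In $k$-\prb{LogDetMax}, we further require $|S|=k$ for a given $k$.

\begin{theorem}\label{thm:log}
For every $\epsilon>0$, approximating \prb{LogDetMax} within $n^{1-\epsilon}$ is \NP-hard.
\end{theorem}

In particular, the problem on arbitrary positive semi-definite matrices is not in \textsf{APX} unless $\textsf{P}=\NP$, which bears on the question of \textsf{APX}-completeness raised by \citet{ohsaka2022}.
There is no conflict with the $2$-approximation of \citet{buchbinder2015}, which assumes a nonnegative objective.

The proof uses a graph form of the construction of \citet{kulesza2012}.
Let $\alpha(G)$ be the independence number of a graph $G$.

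\begin{lemma}\label{lem:graph}
Let $G$ be a graph with adjacency matrix $\mat{M}$ and maximum degree at most an integer $d\ge2$.
Put $\gamma\triangleq\frac{d^2}{d^2-1}$ and $\mat{A}\triangleq\gamma(\mat{I}+\mat{M}/d)$.
Then $\mat{A}$ is positive semi-definite, and from any $S$ one can compute in polynomial time an independent set $S'$ with $\gamma^{|S'|}\ge\det(\mat{A}_S)$.
Moreover, $\maxdet(\mat{A})=\gamma^{\alpha(G)}$.
\end{lemma}

\begin{proof}
The matrix $\mat{I}+\mat{M}/d$ is symmetric and diagonally dominant with unit diagonal, so it is a Gram matrix of unit vectors.
While $S$ contains an edge $\{i,j\}$, delete $i$.
By Deletion Lemma with $\delta=d^{-2}$ and $T=\{j\}$, the determinant never decreases.
The process ends at an independent set, and every independent set $S'$ has $\det(\mat{A}_{S'})=\gamma^{|S'|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
By Lemma~\ref{lem:graph} with $d=n$, a $\rho$-approximation for \prb{LogDetMax} yields an independent set of size at least $\alpha(G)/\rho$ in any $n$-vertex graph.
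Approximating maximum clique, and hence maximum independent set, within $n^{1-\epsilon}$ is \NP-hard \citep{zuckerman2007}.
\end{proof}

\begin{remark}\label{rem:cubic}
Lemma~\ref{lem:graph} gives a second proof of Theorem~\ref{thm:main} if a bounded-degree gap is taken as known.
For graphs of maximum degree $3$ on $284t$ vertices and any $\epsilon\in(0,\frac12)$, it is \NP-hard to distinguish $\alpha(G)>(140-\epsilon)t$ from $\alpha(G)<(139+\epsilon)t$ \citep{berman1999}.
Since $\maxdet(\mat{A})=(9/8)^{\alpha(G)}$ for $d=3$, this gives $\lambda_c-\lambda_s=\frac{1-2\epsilon}{284}\log_2\frac98$, which exceeds $5\cdot10^{-4}$ for small $\epsilon$.
The constant is better, but the proof now rests on the amplifier and gadget constructions of that paper, which Section~\ref{sec:map} avoids.
\end{remark}

\begin{theorem}\label{thm:size}
Approximating $k$-\prb{LogDetMax} within $1+10^{-5}$ is \NP-hard, even for matrices whose eigenvalues are all at least $1$.
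\end{theorem}

\begin{proof}
Let $\mat{G}$ be the Gram matrix of the vectors $\vec{v}_i$ of Section~\ref{subsec:proof}, and take $\mat{B}\triangleq\mat{I}+\mat{G}$ and $k\triangleq m$.
All eigenvalues of $\mat{B}$ are at least $1$.
If $\opt(\phi)=m$, the set from the completeness argument has $\log_2\det(\mat{B}_S)=m$.

Suppose $\opt(\phi)\le0.9m$, and let $\delta=\frac1{1000}$.
The matrix $\mat{B}/2$ is a Gram matrix of unit vectors whose inner products are half of those in Eq.~\eqref{eq:inner}.
Run the soundness argument on $\gamma'\mat{B}/2$, where $\gamma'\triangleq(1-\delta/4)^{-1}$.
Both sides of Eq.~\eqref{eq:small} are divided by $4$, so the count is unchanged and $\maxdet(\gamma'\mat{B}/2)<(\gamma')^{0.95m}$.
Every $S$ of size $m$ therefore has
\[
\log_2\det(\mat{B}_S)<m-0.05m\log_2\gamma'<\Bigl(1-\frac1{80{,}000}\Bigr)m<\frac{m}{1+10^{-5}}.\qedhere
\]
\end{proof}

\section{Exponential Inapproximability for Exponentiated DPPs}\label{sec:edpp}

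The \emph{exponentiated DPP} with exponent $p>0$ gives $S$ the probability $\det(\mat{A}_S)^p/\mathcal{Z}^p(\mat{A})$, where $\mathcal{Z}^p(\mat{A})\triangleq\sum_{S\subseteq[n]}\det(\mat{A}_S)^p$.
A $\rho$-approximation of $\mathcal{Z}^p(\mat{A})$ is a number between $\mathcal{Z}^p(\mat{A})$ and $\rho\mathcal{Z}^p(\mat{A})$.
The deduction below is that of \citet{ohsaka2022}, with our constants.

\begin{corollary}\label{cor:edpp}
Fix $p\ge\beta^{-1}=10^5$.
Approximating $\mathcal{Z}^p(\mat{A})$ within $2^{\beta pn}$ is \NP-hard.
Unless $\textup{\textsf{RP}}=\NP$, the exponentiated DPP also cannot be sampled in polynomial time within total variation distance $\frac13$.
\end{corollary}

\begin{proof}
Consider the instances of Theorem~\ref{thm:main}.
The sets with $\det(\mat{A}_S)<2^{\lambda_sn}$ contribute less than $2^{n+\lambda_spn}$ to $\mathcal{Z}^p(\mat{A})$, and in a no instance there are no other sets.
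In a yes instance, $\mathcal{Z}^p(\mat{A})\ge2^{\lambda_cpn}$.
The ratio of these two bounds exceeds $2^{(2\beta p-1)n}\ge2^{\beta pn}$, which proves the first claim.

The ratio also exceeds $2^n\ge8$.
So in a yes instance, an approximate sampler returns a set with $\det(\mat{A}_S)\ge2^{\lambda_sn}$ with probability at least $\frac78-\frac13>\frac12$, while in a no instance it never does.
\end{proof}

\section{Concluding Remarks and Open Questions}

The exponential hardness of MAP inference follows from a gap for \prb{Max-3SAT}, a pair of orthonormal bases, and the base-times-height formula.
We did not optimize the constants, and two questions of \citet{ohsaka2022} remain.

\begin{itemize}
\item \textbf{The best exponent.}
Hardness holds at $2^{5\cdot10^{-4}n}$ by Remark~\ref{rem:cubic}, and $\mathrm{e}^n$ is achievable.
Where between them does the threshold lie?
\item \textbf{Small values of $p$.}
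Our argument pays a factor of $2^n$ for the number of subsets, which forces $p$ to be large.
Is $\mathcal{Z}^p$ already hard to approximate for $p=2$, or for every $p>1$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Berman and Karpinski(1999)]{berman1999}
P.~Berman and M.~Karpinski.
On some tighter inapproximability results.
In \emph{ICALP}, pages 200--209, 1999.

\bibitem[Buchbinder et~al.(2015)]{buchbinder2015}
N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz.
A tight linear time (1/2)-approximation for unconstrained submodular maximization.
\emph{SIAM J. Comput.}, 44(5):1384--1402, 2015.

\bibitem[{\c{C}}ivril and Magdon-Ismail(2009)]{civril2009}
A.~{\c{C}}ivril and M.~Magdon-Ismail.
On selecting a maximum volume sub-matrix of a matrix and related problems.
\emph{Theor. Comput. Sci.}, 410(47--49):4801--4811, 2009.

\bibitem[{\c{C}}ivril and Magdon-Ismail(2013)]{civril2013}
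A.~{\c{C}}ivril and M.~Magdon-Ismail.
Exponential inapproximability of selecting a maximum volume sub-matrix.
\emph{Algorithmica}, 65(1):159--176, 2013.

\bibitem[Di~Summa et~al.(2015)]{disumma2015}
M.~Di~Summa, F.~Eisenbrand, Y.~Faenza, and C.~Moldenhauer.
On largest volume simplices and sub-determinants.
In \emph{SODA}, pages 315--323, 2015.

\bibitem[Donoho and Stark(1989)]{donoho1989}
D.~L. Donoho and P.~B. Stark.
Uncertainty principles and signal recovery.
\emph{SIAM J. Appl. Math.}, 49(3):906--931, 1989.

\bibitem[H{\aa}stad(2001)]{hastad2001}
J.~H{\aa}stad.
Some optimal inapproximability results.
\emph{J. ACM}, 48(4):798--859, 2001.

\bibitem[Karp(1972)]{karp1972}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103, 1972.

\bibitem[Ko et~al.(1995)]{ko1995}
C.-W. Ko, J.~Lee, and M.~Queyranne.
An exact algorithm for maximum entropy sampling.
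\emph{Oper. Res.}, 43(4):684--691, 1995.

\bibitem[Koutis(2006)]{koutis2006}
I.~Koutis.
Parameterized complexity and improved inapproximability for computing the largest $j$-simplex in a $V$-polytope.
\emph{Inf. Process. Lett.}, 100(1):8--13, 2006.

\bibitem[Kulesza and Taskar(2012)]{kulesza2012}
A.~Kulesza and B.~Taskar.
Determinantal point processes for machine learning.
\emph{Found. Trends Mach. Learn.}, 5(2--3):123--286, 2012.

\bibitem[Nikolov(2015)]{nikolov2015}
A.~Nikolov.
Randomized rounding for the largest simplex problem.
In \emph{STOC}, pages 861--870, 2015.

\bibitem[Ohsaka(2022)]{ohsaka2022}
N.~Ohsaka.
Some inapproximability results of MAP inference and exponentiated determinantal point processes.
\emph{J. Artif. Intell. Res.}, 73:709--735, 2022. arXiv:2109.00727.

\bibitem[Papadimitriou and Yannakakis(1991)]{papadimitriou1991}
C.~H. Papadimitriou and M.~Yannakakis.
Optimization, approximation, and complexity classes.
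\emph{J. Comput. Syst. Sci.}, 43(3):425--440, 1991.

\bibitem[Zuckerman(2007)]{zuckerman2007}
D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
\emph{Theory Comput.}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
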